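\documentclass{amsart}
\usepackage{amssymb,amsmath}
\def\ind{{\bf 1}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\cL{{\mathcal L}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cW{{\mathcal W}}
\def\bN{{\mathbf N}}
\def\Lip{{\rm Lip}}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\vip{\vskip0.2cm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}

\begin{document}

\title[Uniform propagation of chaos for interacting neurons]
{On uniform propagation of chaos, and its failure, for a toy model of interacting neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system of $N$ neurons studied by Fournier and L\"ocherbach \cite{fl}, with spiking rate $f$ and electrical synapses of strength $\lambda\geq0$. They proved propagation of chaos at rate $1/\sqrt N$ on bounded time intervals, for a class of convex rates and for initial laws integrating $f^2$. We obtain this rate path-wise, without convexity, and for every initial law with a finite mean. We then show that the rate holds uniformly in time when $\lambda$ lies outside a compact subset of $(0,\infty)$ depending only on $f$. For these $\lambda$, every non-trivial solution of the limit equation converges exponentially fast to equilibrium. A restriction on $\lambda$ is necessary: for each $\lambda>0$ and $f(x)=x^\xi$ with $\xi$ large, we prove that the limit equation has solutions which oscillate forever, and that propagation of chaos is not uniform in time.
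\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}
Let $\bN^1,\dots,\bN^N$ be independent Poisson measures on $\R_+^2$ with intensity $dsdz$, independent of the nonnegative initial potentials $X^{N,1}_0,\dots,X^{N,N}_0$. The potentials evolve according to
\begin{align}\label{ps}
X^{N,i}_t=&\,X^{N,i}_0-\lambda\int_0^t(X^{N,i}_s-\bar X^N_s)ds
-\int_0^t\!\int_0^\infty X^{N,i}_{s-}\ind_{\{z\leq f(X^{N,i}_{s-})\}}\bN^i(ds,dz)\\
&+\frac1N\sum_{j\ne i}\int_0^t\!\int_0^\infty\ind_{\{z\leq f(X^{N,j}_{s-})\}}\bN^j(ds,dz),\nonumber
\end{align}
where $\lambda\geq0$ and where $\bar X^N_t$ is the mean of $\mu^N_t=N^{-1}\sum_i\delta_{X^{N,i}_t}$. Thus a neuron with potential $x$ spikes at rate $f(x)$. It is then sent to $0$, while each of the others gains $1/N$. The model was introduced by De Masi, Galves, L\"ocherbach and Presutti \cite{dglp}. The following condition is in force in the whole paper.

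\begin{ass}\label{ass}
The function $f\in C^1(\R_+)$ is non-decreasing, vanishes at $0$ and only at $0$, and there is $L\geq1$ such that $x+f'(x)\leq L(1+f(x))$ for all $x\geq0$.
\end{ass}

It covers $f(x)=cx^\xi$ with $\xi\geq1$, as well as $f(x)=e^x-1$. The system \eqref{ps} has a unique strong solution by \cite[Proposition 2]{fl}.

\subsection{Goals}
For i.i.d.\ initial potentials with law $g_0$, Fournier and L\"ocherbach \cite[Theorem 7]{fl} showed that, during $[0,T]$, each neuron is at mean distance at most $C_T/\sqrt N$ from the solution of a nonlinear SDE. They assume that $\int f^2dg_0<\infty$ and that
\begin{equation}\label{old}
f\in C^2\hbox{ is convex},\quad \sup_{x\geq1}\Big[\frac{f'(x)}{f(x)}+\frac{f''(x)}{f'(x)}\Big]<\infty,\quad f(x+y)\leq C(1+f(x)+f(y)).
\end{equation}
Their conditions on $f$ imply Assumption \ref{ass}. We address two questions. Does the rate hold as soon as $g_0$ has a finite mean? Can $C_T$ be chosen independent of $T$?

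The answer to the first question is positive. The answer to the second is positive for weak and for strong electrical synapses, and negative in general. In particular, $\lambda=0$ is the only value for which the estimate is uniform in time for every admissible $f$.

\subsection{References}
On bounded time intervals, the method of \cite{fl} was extended to other systems with simultaneous jumps by Andreis, Dai Pra and Fischer \cite{adf}. Much of the later work concerns a variant in which the attraction to the mean is replaced by a fixed drift, such as a leak. For a leak and compactly supported data, L\"ocherbach \cite{l} proved a central limit theorem and compared the spike trains of the system and of its limit at rate $1/\sqrt N$. With a leak, the finite system eventually stops spiking, see Duarte and Ost \cite{do}. Its metastable behavior was studied by L\"ocherbach and Monmarch\'e \cite{lm}.

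\vip

Consider next the limit equation in large time. When $\lambda=0$, convergence to equilibrium is proved in \cite[Proposition 9]{fl} for a class of smooth initial densities, with at best a polynomial rate, and Drogoul and Veltz \cite{dv2} proved local exponential stability. For the variant with a fixed drift, Cormier, Tanr\'e and Veltz proved global convergence for weak chemical interaction \cite{ctv1} and gave conditions for a Hopf bifurcation \cite{ctv2}. Criteria for local stability are due to Cormier \cite{c} and, with synaptic depression, to Cormier, L\"ocherbach and Schmutz \cite{cls}.

For the present model with $\lambda>0$, convergence to equilibrium was suggested in \cite{fl} and left open. Drogoul and Veltz \cite{dv1} and Via \cite{v} later observed oscillations numerically. We know of no earlier proof of either behavior when $\lambda>0$, and of no time-uniform propagation of chaos for \eqref{ps}, even when $\lambda=0$.

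\vip

Several of our tools are borrowed. The bound on the number of spikes and the decomposition according to the last spike come from \cite{dglp,fl}. Volterra equations are central in \cite{ctv1,c}. The merging of two coupled neurons at a common spike is used in \cite{lm}. Deducing a uniform estimate from a finite-time estimate and a contraction is a classical scheme, see e.g.\ Schuh and Souttar \cite{ss}.

\subsection{The limit equation}
Let $\cP_1$ be the set of probability measures on $\R_+$ with finite mean, endowed with the Wasserstein distance $\cW_1$. Given $Y_0$ with law $g_0\in\cP_1$ and an independent Poisson measure $\bN$ with intensity $dsdz$, the limit equation is
\begin{equation}\label{nl}
Y_t=Y_0+\int_0^t\big(\E[f(Y_s)]+\lambda\E[Y_s]-\lambda Y_s\big)ds
-\int_0^t\!\int_0^\infty Y_{s-}\ind_{\{z\leq f(Y_{s-})\}}\bN(ds,dz).
\end{equation}
Solutions are nonnegative, c\`adl\`ag, adapted, and such that $s\mapsto\E[f(Y_s)]$ is locally integrable.

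\begin{prop}\label{wp}
For all $\lambda\geq0$ and $g_0\in\cP_1$, equation \eqref{nl} has a path-wise unique solution.
\end{prop}

We write $g_t=S_tg_0=\cL(Y_t)$. By \cite[Theorem 8]{fl}, the semigroup $(S_t)_{t\geq0}$ has exactly one fixed point $g\in\cP_1$ other than $\delta_0$.

\subsection{Propagation of chaos}
In the three theorems below, the $X^{N,i}_0$ are i.i.d.\ with law $g_0$, and $Y^{N,1}$ is the solution to \eqref{nl} issued from $X^{N,1}_0$ and driven by $\bN^1$. We set $\cJ(g_0)=\int_0^\infty\sqrt{g_0((x,\infty))}\,dx\in[0,\infty]$.

\begin{theo}\label{finite}
Let $\lambda\geq0$, $g_0\in\cP_1$ and $T>0$. There is $C_T$, depending only on $T$, $f$, $\lambda$ and the mean of $g_0$, such that for all $N\geq1$,
$$
\E\Big[\sup_{[0,T]}|X^{N,1}_t-Y^{N,1}_t|\Big]
+\P\big(\hbox{the spike times of $X^{N,1}$ and $Y^{N,1}$ in $[0,T]$ differ}\big)\leq\frac{C_T}{\sqrt N}
$$
and, for all $t\in[0,T]$,
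$$
\E[\cW_1(\mu^N_t,g_t)]\leq\frac{C_T}{\sqrt N}\big(1+\min\{1/t,\cJ(g_0)\}\big).
$$
\end{theo}

The condition $\cJ(g_0)<\infty$ is weaker than the moment of order $2+\e$ used in \cite{fl}. It is necessary for the rate $1/\sqrt N$ in $\cW_1$ at time $0$, see Bobkov and Ledoux \cite{bl}. The theorem of \cite{fl} also bounds $\E|f(X^{N,1}_t)-f(Y^{N,1}_t)|$. Under \eqref{old}, we recover this bound in Remark \ref{remH}, assuming only that $\int fdg_0<\infty$.

\subsection{Large time behavior}
Our main result is the following.

\begin{theo}\label{unif}
There are $0<\lambda_0\leq\lambda_1<\infty$, depending only on $f$, with the following property. For all $\lambda\in[0,\lambda_0]\cup[\lambda_1,\infty)$ and $g_0\in\cP_1$, there are $C,c>0$ such that:

\vip
(i) for all $N\geq1$ and all $t\geq0$,
$$
\E\big[|X^{N,1}_t-Y^{N,1}_t|\big]\leq\frac C{\sqrt N},\qquad
\E[\cW_1(\mu^N_t,g_t)]\leq\frac C{\sqrt N}\big(1+\min\{1/t,\cJ(g_0)\}\big);
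$$

(ii) if $g_0\ne\delta_0$, then $\cW_1(g_t,g)\leq Ce^{-ct}$ for all $t\geq0$.
\end{theo}

The chemical interaction is not assumed to be weak. When $\lambda=0$, conservation of mass implies that the difference between the mean spike counts of two solutions is, up to an exponentially small error, an average of its own past values. A maximum principle then shows that this difference becomes constant, and a constant difference has no effect on the potentials. This argument tolerates small values of $\lambda$. When $\lambda$ is large, the dynamics is instead governed by the stable equation $m'=(1-m)f(m)$ for the mean.

Neither (i) nor (ii) extends to all $\lambda$, even for the power functions that motivate \cite{fl}.

\begin{theo}\label{osc}
For each compact set $\cK\subset(0,\infty)$, there is $\xi_0\geq2$ such that the following holds if $\lambda\in\cK$, if $f(x)=x^\xi$ with $\xi\geq\xi_0$, and if $g_0\ne\delta_0$ is carried by $[0,3/4]$.

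\vip
(i) There are arbitrarily large times $t$ with $g_t([0,3/4])=1$, and arbitrarily large times $t$ with $g_t([1,\infty))\geq4/5$. In particular, $Y_t$ does not converge in law.

\vip
(ii) For every $N\geq2$,
$$
\limsup_{t\to\infty}\E\big[|X^{N,1}_t-Y^{N,1}_t|\big]\geq\frac1{10}\quad\hbox{and}\quad
\limsup_{t\to\infty}\E[\cW_1(\mu^N_t,g_t)]\geq\frac1{10}.
$$
\end{theo}

For a given $f$, we do not determine which $\lambda\in(\lambda_0,\lambda_1)$ lead to oscillations. We also do not prove that the oscillations are asymptotically periodic.

\subsection{Plan of the paper}
Section \ref{s2} contains a priori bounds. In Section \ref{s3}, we prove a stability estimate and Proposition \ref{wp}. Theorem \ref{finite} is proved in Section \ref{s4}. Section \ref{s5} establishes a contraction property of the limit equation, from which Theorem \ref{unif} is deduced in Section \ref{s6}. Theorem \ref{osc} is proved in Section \ref{s7}.

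\subsection{Constants and notation}
The letters $C$ and $c$ denote positive constants that may vary between occurrences. Each section specifies what they depend on, and subscripts indicate further dependence.

We write $\la\mu,\phi\ra=\int\phi\,d\mu$ and $u^*_t=\sup_{[0,t]}|u_s|$. The natural filtration is $(\cF_t)_{t\geq0}$. Let $\Lip$ be the set of $\phi\in C^1(\R_+)$ with $\phi(0)=0$ and $|\phi'|\leq1$, so that
$$
\cW_1(\mu,\nu)=\sup_{\phi\in\Lip}\la\mu-\nu,\phi\ra=\int_0^\infty|(\mu-\nu)((x,\infty))|dx.
$$
Derivatives of absolutely continuous functions are understood almost everywhere. We extend $f$ by $0$ on $(-\infty,0)$. Since $\log(1+f)$ is $L$-Lipschitz, for all $x,y\in\R$,
\begin{equation}\label{ll}
1+f(x)\leq e^{L|x-y|}(1+f(y)),\qquad|f(x)-f(y)|\leq(e^{L|x-y|}-1)(1+f(y)).
\end{equation}
Finally, $h(x)=(1-x)f(x)$. Since $f$ is non-decreasing, $h(x)\leq f(1)(1-x)$.

\section{A priori bounds}\label{s2}

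An {\it input} is a deterministic, absolutely continuous, non-decreasing function $I$ with $I_0=0$. A {\it neuron with input $I$} is a solution to
\begin{equation}\label{lin}
Y_t=Y_0+I_t-\lambda\int_0^tY_sds-\int_0^t\!\int_0^\infty Y_{s-}\ind_{\{z\leq f(Y_{s-})\}}\bN(ds,dz).
\end{equation}
It satisfies $Y_t\leq Y_s+I_t-I_s$ for $s\leq t$, and it is uniquely constructed from $(Y_0,\bN)$, one spike after another. A solution to \eqref{nl} is a neuron with input
$$
I_t=A_t+\lambda\int_0^tm_sds,\quad\hbox{where}\quad m_t=\E[Y_t],\quad p_t=\E[f(Y_t)],\quad A_t=\int_0^tp_sds.
$$

To measure the distance to $\delta_0$, we use $V(\mu)=\int(x\land\frac12)\mu(dx)$. Since $V\leq V/2+\mu([V/2,\infty))/2$, we have $\mu([V/2,\infty))\geq V$, whence
\begin{equation}\label{fV}
\la\mu,f\ra\geq V(\mu)f(V(\mu)/2).
\end{equation}
We introduce
$$
\cG=\Big\{\mu\in\cP_1\;:\;\int x\,\mu(dx)\leq16,\;\;V(\mu)\geq1/6\Big\}.
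$$

\begin{lem}\label{ap}
Any solution to \eqref{nl} with $g_0\in\cP_1$ satisfies, for $0\leq s\leq t$ and $x\geq0$:

\vip
(i) $m_t'=\la g_t,h\ra$, $\;m_t\leq1+(m_0-1)e^{-f(1)t}$ and $A_t-A_s\leq m_s+2f(2)(t-s)$;

\vip
(ii) $g_t((x+I_t,\infty))\leq g_0((x,\infty))e^{-tf(x)}$;

\vip
(iii) $V(g_t)\geq V(g_0)\land\frac14$. If $g_0\in\cG$, then $g_t\in\cG$. If $g_0\ne\delta_0$, then $\inf_{t\geq0}p_t>0$ and $g_t\in\cG$ for all large $t$.
\end{lem}

\begin{proof}
The Poisson integral in \eqref{lin} is bounded by $Y_0+I_t$. We may thus take expectations, and we find $m'_t=\la g_t,h\ra$. Point (i) follows from $h(x)\leq f(1)(1-x)$ and $h+f\leq2f(2)$.

If $Y_t>x+I_t$, then $Y>x$ on $[0,t]$, so that $\bN$ has no point in $[0,t]\times[0,f(x)]$. This gives (ii).

Finally, $\E[(m_t-Y_t)\ind_{\{Y_t<1/2\}}]\geq0$ and $\P(Y_t\geq1/2)\leq2V(g_t)$. Hence
$$
\frac d{dt}V(g_t)=\E\big[(p_t+\lambda(m_t-Y_t))\ind_{\{Y_t<1/2\}}\big]-\E\big[f(Y_t)(Y_t\land\tfrac12)\big]
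\geq p_t\big(\tfrac12-2V(g_t)\big).
$$
Together with \eqref{fV} and (i), this implies (iii).
\end{proof}

For the particle system, let $NA^N_t$ be the total number of spikes during $[0,t]$, and set
$$
I^N_t=A^N_t+\lambda\int_0^t\bar X^N_sds,\qquad Z^N_t=\frac1N\sum_{i=1}^N\bN^i([0,t]\times[0,f(2)]).
$$
Between its own spikes, each neuron satisfies $dX^{N,i}_t=-\lambda X^{N,i}_tdt+dI^N_t$.

\begin{lem}\label{apN}
(i) We have $\bar X^N_t+A^N_t\leq\bar X^N_0+2Z^N_t$ and $\E[\bar X^N_t|\cF_0]\leq1+e^{-f(1)t}\bar X^N_0$.

\vip
(ii) If the initial potentials are i.i.d.\ with law $g_0\ne\delta_0$, there are $t_0$ and $C$, depending only on $f$ and $g_0$, such that $\P(V(\mu^N_t)\geq1/6\hbox{ for all }t\geq t_0)\geq1-C/N$.
\end{lem}

\begin{proof}
The mean is constant between spikes. When a neuron with potential $x$ spikes, the increment of $\bar X^N+A^N$ is at most $(2-x)/N\leq(2/N)\ind_{\{x\leq2\}}$. Moreover, the drift of $\bar X^N$ is at most $\la\mu^N_t,h\ra\leq f(1)(1-\bar X^N_t)$. Point (i) follows, using localization and the Fatou lemma for the second bound.

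For (ii), we may assume that $N\geq100$. Between spikes, $V_t=V(\mu^N_t)$ is non-decreasing, because $x\land\frac12$ is concave. A spike decreases it by at most $1/(2N)$. If $V_{t-}\leq1/5$, at most $0.41N$ neurons are above $0.49$. At a spike, at least $0.58N$ neurons then contribute $1/N^2$ each to the increment of $V$, which is therefore at least $0.08/N$. Hence $V$ exceeds $1/5$ after at most $3N$ spikes, is non-decreasing until then, and stays above $1/6$ afterwards.

Let $v=V(g_0)/2$. With probability at least $1-C/N$, we have $V_0\geq v$. In this case, by \eqref{fV}, the time needed to exceed $1/5$ is stochastically dominated by a sum of $3N$ independent exponential variables with parameter $Nvf(v/2)$. We conclude by the Chebyshev inequality.
\end{proof}

\section{Stability and path-wise uniqueness for the nonlinear SDE}\label{s3}

Given a solution to \eqref{nl}, set $B_t=\int_0^te^{\lambda s}dI_s$ and $U_t=e^{-\lambda t}B_t$. For $y\in\R$, set
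$$
x_t(y)=e^{-\lambda t}(y+B_t),\qquad\Lambda_t(y)=\int_0^tf(x_s(y))ds,\qquad K_t(y)=e^{-\Lambda_t(y)}.
$$
For $\phi\in C^1(\R_+)$ and $y\geq-B_t$, let $F^\phi_t(y)=\phi(x_t(y))K_t(y)$.

If there is no spike during $[0,t]$, then $Y_t=x_t(Y_0)$. If the last spike occurred at time $r$, then $Y_t=x_t(-B_r)$. Since $x_s(-B_r)\leq0$ for $s\leq r$, a neuron reset at time $r$ has probability $K_t(-B_r)$ not to spike during $(r,t]$. The spike times have mean measure $dA_r$. Summing over them and using the strong Markov property, we get
\begin{equation}\label{rep}
\la g_t,\phi\ra=\la g_0,F^\phi_t\ra+\int_0^tF^\phi_t(-B_r)dA_r
\end{equation}
whenever $\phi$ is nonnegative or $g_t$-integrable. The first term is the contribution of the event that no spike has occurred.

Consider a second solution, marked with tildes. We write $\Delta$ for differences, e.g.\ $\Delta m=\tilde m-m$, and we set
$$
d=\cW_1(g_0,\tilde g_0),\qquad b=\Delta B,\qquad B^\theta=B+\theta b\quad(\theta\in[0,1]).
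$$
The functions $x$, $\Lambda$, $K$, $F^\phi$ can be built from any $B^\theta$, and we usually omit $\theta$ from the notation. Since $\partial_yx_s=e^{-\lambda s}$ and $\partial_\theta x_s=\Delta U_s$,
\begin{equation}\label{der}
|\partial_yF^\phi_t|\leq k_t,\quad|\partial_\theta F^\phi_t|\leq(\Delta U)^*_t\,k_t,\quad\hbox{where}\quad
k_t=\Big[|\phi'(x_t)|+|\phi(x_t)|\int_0^tf'(x_s)ds\Big]K_t.
\end{equation}
Note that $(\Delta U)^*_t\leq b^*_t$.

\begin{lem}\label{stab}
Let $T,M>0$ and assume that $\lambda,m_0,\tilde m_0\leq M$. There is $C$, depending only on $f,T,M$, such that the following holds for $t\in[0,T]$.

\vip
(i) If $\phi\in\Lip\cup\{1,f\}$ and if $E,\tilde E$ are continuous, non-decreasing and vanish at $0$,
$$
\Big|\int_0^t\tilde F^\phi_t(-\tilde B_r)d\tilde E_r-\int_0^tF^\phi_t(-B_r)dE_r\Big|\leq C\big(\tilde E_tb^*_t+(\Delta E)^*_t\big).
$$

(ii) $|\Delta A_t|+|\int_0^t\Delta m_sds|+|\Delta I_t|+|b_t|+t\,\cW_1(g_t,\tilde g_t)\leq Cd$.
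\end{lem}

\begin{proof}
By Lemma \ref{ap}-(i), $B^\theta_T\leq C$. So (i) involves $f$ and $\phi$ only on a fixed compact set. Thus $|\tilde F^\phi_t(-\tilde B_r)-F^\phi_t(-B_r)|\leq Cb^*_t$, and the supremum and the total variation of $r\mapsto F^\phi_t(-B_r)$ on $[0,t]$ are bounded by $C$. An integration by parts gives (i).

Let now $y\geq0$ and $\phi\in\Lip\cup\{f\}$, and put $\ell_t=t+\Lambda_t(y)$, so that $\ell_t'=1+f(x_t(y))$. By Assumption \ref{ass}, $k_t\leq C\ell_t'(1+\ell_t)e^{-\ell_t}$. Since $x_t\leq x_s+C$ for $s\leq t$, \eqref{ll} gives $t\ell'_t\leq C\ell_t$. Therefore, uniformly in $y\geq0$ and $\theta$,
\begin{equation}\label{kk}
\int_0^Tk_t(y)dt\leq C\quad\hbox{and}\quad k_t(y)\leq C/t.
\end{equation}
Let $u_t=(\Delta A)^*_t+\sup_{s\leq t}|\int_0^s\Delta m_rdr|$. Integrating by parts, we see that $(\Delta I)^*_t+b^*_t\leq Cu_t$. By \eqref{rep}, \eqref{der} and (i) with $E=A$,
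\begin{equation}\label{gr}
|\la\Delta g_t,\phi\ra|\leq\int_0^\infty\tilde k_t(y)|\Delta g_0((y,\infty))|dy+C(1+\bar k_t)u_t,
\end{equation}
where $\bar k_t=\int_0^1\la g_0,k_t\ra d\theta$ also satisfies \eqref{kk}. We integrate \eqref{gr} in time with $\phi=f$ and with $\phi(x)=x$. This gives $u_t\leq Cd+\int_0^ta_su_sds$ for some $a\geq0$ with $\int_0^Ta_sds\leq C$. Hence $u_T\leq Cd$ by the Gronwall lemma. Using \eqref{gr} again, we find $\cW_1(g_t,\tilde g_t)\leq Cd/t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wp}]
By \cite[Theorem 4-(i)]{fl}, \eqref{nl} has a weak solution as soon as $g_0\in\cP_1$ and $f$ is $C^1$, non-decreasing, unbounded and vanishes exactly at $0$. Let $I$ be its input. The neuron with input $I$ built from the given pair $(Y_0,\bN)$ has the same law, so it solves \eqref{nl}. By Lemma \ref{stab}-(ii), two solutions with the same initial law have the same input. Path-wise uniqueness thus follows from that for \eqref{lin}.
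\end{proof}

\section{Quantified propagation of chaos}\label{s4}

We fix $T>0$, $M\geq\lambda$ and an input $I$ with $I_T\leq M$. Constants depend only on $f,T,M$. We write $X^i=X^{N,i}$, and $Y^i$ is the neuron with input $I$ issued from $X^i_0$ and driven by $\bN^i$. Let $\tau_i$ be the first time at which exactly one of $X^i$ and $Y^i$ spikes, and set
$$
D_t=(I^N-I)^*_t,\qquad\sigma=\inf\{t:D_t\geq1\},\qquad\eta=\E[(D_T\land1)^2|\cF_0]^{1/2}.
$$

For $t<\tau_i$, we have $X^i_t-Y^i_t=\int_{(r,t]}e^{-\lambda(t-s)}d(I^N-I)_s$, where $r$ is the last common spike time, or $0$ if there is none. An integration by parts and \eqref{ll} give
\begin{equation}\label{close}
|X^i_t-Y^i_t|\leq2D_t\;\hbox{ if }t<\tau_i,\qquad
|f(X^i_t)-f(Y^i_t)|\leq CD_t(1+f(Y^i_t))\;\hbox{ if }t<\tau_i\land\sigma.
\end{equation}
The compensator of $\ind_{\{\tau_i\leq t\}}$ is $\int_0^{t\land\tau_i}|f(X^i_s)-f(Y^i_s)|ds$.

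No moment of $f(X^i_0)$ will be needed, for the following reason. Given $\cF_0$, the integral of $f(Y^i)$ up to the first spike is stochastically dominated by a standard exponential variable. After that spike, $Y^i\leq M$ until time $T$. Hence
\begin{equation}\label{zeta}
\zeta_i:=\int_0^T(1+f(Y^i_s))ds\quad\hbox{satisfies}\quad\E[\zeta_i^2|\cF_0]\leq C.
\end{equation}

We first control one neuron in terms of $\eta$. Let $\rho(x,y)=(1+x\lor y)(|x-y|\land1)$, and note that $|x-y|\leq\rho(x,y)$ on $\R_+^2$.

\begin{lem}\label{one}
For any initial condition, $\P(\tau_i\leq T|\cF_0)\leq C\eta$ and
$$
\E\Big[\sup_{[0,T]}\rho(X^i_t,Y^i_t)\Big|\cF_0\Big]\leq C(1+X^i_0+\bar X^N_0)\eta.
$$
\end{lem}

\begin{proof}
We have $\P(\sigma\leq T|\cF_0)\leq\eta^2$. By \eqref{close} and \eqref{zeta},
$$
\P(\tau_i\leq T\land\sigma|\cF_0)\leq C\E[(D_T\land1)\zeta_i|\cF_0]\leq C\eta.
$$
This proves the first claim. On $\{\sigma>T\}$, both neurons stay below $X^i_0+M+1$, and the supremum is at most $C(1+X^i_0)(D_T\land1+\ind_{\{\tau_i\leq T\}})$. On $\{\sigma\leq T\}$, it is at most $C(1+X^i_0+\bar X^N_0+Z^N_T)$ by Lemma \ref{apN}-(i). We conclude by the Cauchy--Schwarz inequality, since $\E[(Z^N_T)^2|\cF_0]\leq C$.
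\end{proof}

To estimate $\eta$, we use a standard maximal inequality, whose short proof we include.

\begin{lem}\label{mono}
If $J^1,\dots,J^N$ are independent non-decreasing c\`adl\`ag processes issued from $0$, with $J^i_T\in L^2$, then
$\E[\sup_{[0,T]}|\sum_i(J^i_t-\E J^i_t)|^2]\leq8\pi\sum_i\E[(J^i_T)^2]$.
\end{lem}

\begin{proof}
By Gaussian symmetrization, the left side is at most $2\pi\E[(G^*_T)^2]$, where $G_t=\sum_i\gamma_iJ^i_t$ and the $\gamma_i$ are independent standard Gaussian variables. We condition on the $J^i$ and set $v_t=\sum_i(J^i_t)^2$. By monotonicity, $\E[(G_t-G_s)^2]\leq v_t-v_s$ for $s\leq t$. The Sudakov--Fernique comparison with Brownian motion shows that $S=\sup_{[0,T]}G\geq0$ has mean at most $\sqrt{v_T}$. By the Gaussian Poincar\'e inequality, its variance is at most $v_T$. Thus $\E[(G^*_T)^2]\leq2\E[S^2]\leq4v_T$.
\end{proof}

Let $n^i_t$ be the number of spikes of $Y^i$ during $[0,t]$, and let $J^i_t=n^i_t+\lambda\int_0^tY^i_sds$. Since $n^i_T\leq1+\bN^i([0,T]\times[0,f(M)])$ and $\int_0^TY^i_sds\leq L\zeta_i$, we have
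\begin{equation}\label{JJ}
\E[(J^i_T)^2|\cF_0]\leq C.
\end{equation}

\begin{prop}\label{all}
Assume that the $X^i_0$ are independent, with arbitrary laws, and set $\beta=\sup_{[0,T]}|N^{-1}\sum_i\E[J^i_t]-I_t|$. Then $\E[\eta^2]\leq C(\beta^2+1/N)$.
\end{prop}

\begin{proof}
{\it Step 1.} We introduce
\begin{gather*}
Q_t=\frac1N\sum_i\ind_{\{\tau_i\leq t\}},\qquad R_t=\frac1N\sum_i\bN^i((\tau_i,t]\times[0,f(M+1)]),\\
P_t=\frac1N\sum_i\#\{s\in(\tau_i,t]:\hbox{$X^i$ or $Y^i$ spikes at time $s$}\}.
\end{gather*}
Let $\hat Q,\hat R,\hat P$ be their compensators, and let $a_s=N^{-1}\sum_i(1+f(Y^i_s))\geq1$. For $t\leq T\land\sigma$,
$$
\hat Q_t\leq C\int_0^ta_sD_sds,\qquad\hat R_t\leq CQ_t,\qquad
\hat P_t=\frac1N\sum_i\int_0^t\ind_{\{\tau_i<s\}}f(X^i_s\lor Y^i_s)ds.
$$
Up to time $T\land\sigma$, every spike of $X^i$ or $Y^i$ other than its first one occurs at a potential at most $M+1$. Hence $P_t\leq2Q_t+R_t$.

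In particular, $NQ$, $NR$ and $NP$ are counting processes with mean at most $CN$ at time $T\land\sigma$. By the Doob inequality, Lemma \ref{mono} and \eqref{JJ}, the variable
$$
\e=\sup_{[0,T\land\sigma]}\Big(|Q_t-\hat Q_t|+|R_t-\hat R_t|+|P_t-\hat P_t|+\Big|\frac1N\sum_iJ^i_t-I_t\Big|\Big)
$$
satisfies $\E[\e^2]\leq C(\beta^2+1/N)$. Moreover, for $t\leq T\land\sigma$,
\begin{equation}\label{QP}
Q_t+P_t+\hat P_t\leq C(\e+Q_t)\leq C\e+C\int_0^ta_sD_sds.
\end{equation}

{\it Step 2.} We have $|A^N_t-N^{-1}\sum_in^i_t|\leq Q_t+P_t$. We bound $|X^i_s-Y^i_s|$ by $2D_s$ before $\tau_i$, and by $L(1+f(X^i_s\lor Y^i_s))$ afterwards. With \eqref{QP}, this gives, for $t\leq T\land\sigma$,
$$
D_t\leq\e+Q_t+P_t+2\lambda\int_0^tD_sds+\lambda L(TQ_t+\hat P_t)\leq C\e+C\int_0^ta_sD_sds.
$$
The Gronwall lemma, applied path by path, yields $D_T\land1\leq D_{T\land\sigma}\leq C\e\exp(C\bar\zeta)$, where $\bar\zeta=N^{-1}\sum_i\zeta_i$. The $\zeta_i$ are independent, so \eqref{zeta} gives $\E[\bar\zeta]\leq C$ and $\P(\bar\zeta>\E[\bar\zeta]+1)\leq C/N$. Thus $\E[(D_T\land1)^2]\leq C\E[\e^2]+C/N$.
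\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $I$ be the input of the solution issued from $g_0$. By Lemma \ref{ap}-(i), $M$ can be chosen in terms of $f,\lambda,T,m_0$. We apply Proposition \ref{all} conditionally on $X^1_0$. Since $\E[J^i_t]=I_t$ for $i\geq2$, \eqref{JJ} shows that $\beta\leq C/N$. Therefore $\E[\eta|X^1_0]\leq C/\sqrt N$. By Lemma \ref{one} and exchangeability,
\begin{equation}\label{first}
\P(\tau_1\leq T)+\E\Big[\sup_{[0,T]}\rho(X^1_t,Y^1_t)\Big]\leq C\E[(1+2X^1_0)\eta]\leq\frac{C(1+m_0)}{\sqrt N}.
\end{equation}

Next, let $\nu^N_t=N^{-1}\sum_i\delta_{Y^i_t}$. The variable $\nu^N_t((x,\infty))$ has mean $g_t((x,\infty))$ and variance at most $g_t((x,\infty))/N$. By Lemma \ref{ap}-(ii) and since $f(x)\geq x/L-1$,
\begin{equation}\label{emp}
\E[\cW_1(\nu^N_t,g_t)]\leq\frac{\cJ(g_t)}{\sqrt N}\leq\frac{M+\min\{2Le^{t/2}/t,\cJ(g_0)\}}{\sqrt N}.
\end{equation}
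We conclude using $\cW_1(\mu^N_t,\nu^N_t)\leq N^{-1}\sum_i|X^i_t-Y^i_t|$.
\end{proof}

\begin{rem}\label{det}
Assume that $X^N_0$ is deterministic with $\bar X^N_0\leq M'$, and let $I$ be the input of the solution to \eqref{nl} with initial law $\mu^N_0$. Then
$$
\eta+\E[\cW_1(\mu^N_T,S_T\mu^N_0)]\leq C/\sqrt N,
$$
where $C$ depends only on $f,\lambda,T,M'$.
\end{rem}

\begin{proof}
The $Y^i$ are independent, and the average of their laws is the law of that solution. Hence $\beta=0$, and \eqref{emp} holds with $g_t=S_t\mu^N_0$. It remains to apply Proposition \ref{all} and Lemma \ref{one}.
\end{proof}

\begin{rem}\label{remH}
In Theorem \ref{finite}, assume also \eqref{old} and $\la g_0,f\ra<\infty$. Then
$$
\E\Big[\sup_{[0,T]}|f(X^{N,1}_t)-f(Y^{N,1}_t)|\Big]\leq C_T(1+\la g_0,f\ra)/\sqrt N.
$$
\end{rem}

\begin{proof}
On $\{\sigma>T\}$, the supremum is at most $C(1+f(X^1_0))(D_T\land1+\ind_{\{\tau_1\leq T\}})$, by \eqref{ll} and \eqref{close}. On $\{\sigma\leq T\}$, it is at most $C(1+f(X^1_0)+\la\mu^N_0,f\ra+f(Z^N_T))$, by Lemma \ref{apN}-(i) and \eqref{old}. Since $\E[f^2(Z^N_T)]\leq\E[e^{2LZ^N_T}]\leq C$, the argument leading to \eqref{first} bounds the expectation by $C\E[(1+f(X^1_0))\eta]$. We conclude as before.
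\end{proof}

\section{Contraction for the limit equation}\label{s5}

\begin{prop}\label{contr}
There are $0<\lambda_0\leq\lambda_1<\infty$, depending only on $f$, such that for each $\lambda\in[0,\lambda_0]\cup[\lambda_1,\infty)$, there is $T\geq1$ with
$$
\cW_1(S_Tg_0,S_T\tilde g_0)\leq\tfrac12\cW_1(g_0,\tilde g_0)\quad\hbox{for all }g_0,\tilde g_0\in\cG.
$$
\end{prop}

We fix $g_0\ne\tilde g_0$ in $\cG$ and use the notation of Section \ref{s3}. In this section, constants depend only on $f$. In particular, they do not depend on $\lambda$.

\begin{lem}\label{surv}
There is $c_0>0$ such that, for all $\theta\in[0,1]$, $y\in\R$ and $0\leq s\leq t$:

\vip
(i) $x_t\leq(x_s)_++C(1+t-s)$;

\vip
(ii) if $x_s\geq0$, then $x_u\geq c_0$ for all $u\geq s+1$, whence $\Lambda_t-\Lambda_s\geq f(c_0)(t-s-1)$;

\vip
(iii) if $t\geq1$ or $y\leq0$, then $(x_t)_++f(x_t)+f'(x_t)+\int_0^tf'(x_u)du\leq C(1+\Lambda_t)$;

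\vip
(iv) if $t\geq1$ and $\phi\in\Lip\cup\{1,f,h\}$, then $|F^\phi_t|\leq Ce^{-ct}$ on $\R_+$, and
$$
|\la\tilde g_0,\tilde F^\phi_t\ra-\la g_0,F^\phi_t\ra|\leq Ce^{-ct}(d+(\Delta U)^*_t).
$$
\end{lem}

\begin{proof}
By Lemma \ref{ap} and \eqref{fV}, both solutions satisfy $1/6\leq m_t\leq16$, $p_t\geq f(1/12)/6$ and $A_t-A_s\leq C(1+t-s)$. These bounds are preserved by convex combinations, and
$$
x_t=e^{-\lambda(t-s)}x_s+\int_s^te^{-\lambda(t-u)}(p_u+\lambda m_u)du.
$$
This gives (i). It also gives (ii), because $\int_0^1e^{-\lambda u}du\geq1/(1+\lambda)$.

If $t\geq1$, then (i) and \eqref{ll} show that $1+f(x_t)\leq C(1+f(x_u))$ for $u\in[t-1,t]$. Hence $f(x_t)\leq C(1+\Lambda_t)$. If $t\leq1$ and $y\leq0$, then $x_t\leq C$. By (ii), the set $\{u\leq t:x_u\geq0\}$ has length at most $C(1+\Lambda_t)$. So (iii) follows from Assumption \ref{ass}.

In (iv), we have $|\phi|+|\phi'|\leq C(1+f)^2$. For $y\geq0$, points (iii) and (ii) give $|F^\phi_t|+k_t\leq C(1+\Lambda_t)^3e^{-\Lambda_t}\leq Ce^{-ct}$. We conclude by \eqref{der}.
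\end{proof}

\subsection{Weak electrical synapses}

\begin{proof}[Proof of Proposition \ref{contr} for small $\lambda$]
Let $\lambda\leq1$. The time $T\geq1$ will be chosen at the end.

\vip
{\it Step 1.} We first express $\Delta g_t$ in terms of the increments of $b$. The function
$$
E_t=B_t-A_t=\int_0^t(e^{\lambda s}-1)dA_s+\lambda\int_0^te^{\lambda s}m_sds
$$
is non-decreasing, and $E_T+\tilde E_T\leq\lambda C_T$. By Lemma \ref{stab}-(ii) and integration by parts, $(\Delta E)^*_T\leq\lambda C_Td$. We write $dA=dB-dE$ in \eqref{rep}. By Lemma \ref{stab}, the integral against $dE$ contributes at most $\lambda C_Td$ to $|\la\Delta g_t,\phi\ra|$, for $\phi\in\Lip\cup\{1\}$ and $t\leq T$. From now on, we assume that $\lambda$ is so small that $\lambda C_T\leq T^{-2}$.

With the change of variables $z=B_t-B_r$, the integral against $dB$ equals
$$
\int_0^{B_t}\phi(e^{-\lambda t}z)\exp\Big(-\int_0^tf\big(e^{-\lambda s}(z-B_t+B_s)\big)ds\Big)dz.
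$$
We replace $B$ by $B^\theta$, differentiate in $\theta$ and integrate over $[0,1]$. The difference between the values of this integral for the two solutions is thus
$$
b_t\int_0^1F^\phi_t(0)d\theta+\int_0^t(b_t-b_s)\pi_\phi(t,s)ds,
$$
where
$$
\pi_\phi(t,s)=\int_0^1\int_{-B^\theta_s}^0F^\phi_t(y)f'(x_s(y))e^{-\lambda s}dy\,d\theta.
$$
By Lemma \ref{surv}-(iv), there is $\alpha>0$, depending only on $f$, such that for $t\in[1,T]$,
\begin{equation}\label{master}
\Big|\la\Delta g_t,\phi\ra-\int_0^t(b_t-b_s)\pi_\phi(t,s)ds\Big|\leq Ce^{-\alpha t}(d+b^*_T)+\frac d{T^2}.
\end{equation}

{\it Step 2.} Let $\pi=\pi_1\geq0$. Decreasing $\alpha$ if necessary, we claim that for $\phi\in\Lip\cup\{1\}$, $t\geq1$ and $\ell\geq1$,
\begin{gather}
|\pi_\phi(t,s)|\leq Ce^{-\alpha(t-s)},\qquad1-Ce^{-\alpha t}\leq\int_0^t\pi(t,s)ds\leq1,\label{up}\\
\pi(t,s)\geq c_\ell\quad\hbox{if }1\leq s\leq t\leq s+\ell.\label{low}
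\end{gather}
For $y\in[-B^\theta_s,0]$, Lemma \ref{surv} gives
$$
|F^\phi_t|f'(x_s)\leq C(1+t-s)e^{-f(c_0)(t-s)}(1+\Lambda_s)^2e^{-\Lambda_s}\leq Ce^{-c(t-s)}e^{-cx_s}.
$$
Since $dx_s=e^{-\lambda s}dy$, the first bound follows. Next, $\partial_yK_t=-K_t\int_0^tf'(x_s)e^{-\lambda s}ds$ and $K_t(-B^\theta_t)=1$. Hence $\int_0^t\pi(t,s)ds=1-\int_0^1K_t(0)d\theta$, which gives the second bound.

For \eqref{low}, note that $x_s(0)\geq c_0$. We keep only those $y$ for which $0\leq x_s(y)<c_0$. By Lemma \ref{surv}-(i)-(ii), they satisfy $x_u(y)<0$ for $u\leq s-1$ and $x_u(y)\leq C_\ell$ for $u\leq t$. So $K_t(y)\geq c_\ell$, and $\pi(t,s)\geq c_\ell\int_0^{c_0}f'(x)dx=c_\ell f(c_0)$.

\vip
{\it Step 3.} Set $\kappa(r,z)=\int_0^re^{-\alpha(r-s)}|b_s-z|ds$. We show that for $r\in[1,T]$ and $|z|\leq b^*_T$,
\begin{equation}\label{mp}
\sup_{[r,T]}|b_t-z|\leq C\kappa(r,z)+Ce^{-\alpha r}(d+b^*_T)+Cd/T.
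\end{equation}
Since $\la\Delta g_t,1\ra=0$, \eqref{master} and \eqref{up} give, for $t\in[r,T]$,
$$
|b_t-z|\leq\int_r^t\pi(t,s)|b_s-z|ds+\e(t),
$$
where $\e(t)=Ce^{-\alpha(t-r)}\kappa(r,z)+Ce^{-\alpha t}(d+b^*_T)+d/T^2$ is decreasing. Fix $a>0$, depending only on $f$, such that $a\pi\leq1/2$ everywhere. Let $M_0=0$ and, for $j\geq1$, let $M_j$ be the supremum of $|b-z|$ on $[r,(r+ja)\land T]$. The mass of $\pi(t,\cdot)$ is at most $1$ in total, and at most $1/2$ on any interval of length $a$. Hence
$$
M_{j+1}\leq\tfrac12M_j+\tfrac12M_{j+1}+\e(r+ja),\quad\hbox{that is,}\quad M_{j+1}\leq M_j+2\e(r+ja).
$$
Summing over $0\leq j\leq T/a$ gives \eqref{mp}.

We apply \eqref{mp} with $z=0$ and with $r=r_0\geq1$, chosen in terms of $f$ only so that the coefficient of $b^*_T$ is at most $1/2$. By Lemma \ref{stab}, $\kappa(r_0,0)\leq Cd$. Thus, if $T\geq r_0$,
$$
b^*_T\leq C_1d,\quad\hbox{with $C_1$ independent of $T$}.
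$$

{\it Step 4.} We now find a long interval on which $b$ is almost constant. Let $\gamma=4C_1d/T$, and let $r$ maximize $s\mapsto b_s+\gamma s$ on $[0,T]$. Then $\gamma(T-r)\leq2C_1d$, so that $r\geq T/2$. The function $w_s=b_r-b_s+\gamma(r-s)$ is nonnegative. Fix $\ell\geq1$ and assume that $T\geq2\ell+2$. By \eqref{low}, \eqref{master} with $\phi=1$, and \eqref{up},
$$
c_\ell\int_{r-\ell}^rw_sds\leq\int_0^r\pi(r,s)w_sds\leq Ce^{-\alpha T/2}d+\frac d{T^2}+C\gamma\leq\frac{Cd}T.
$$
Since $|b_s-b_r|\leq w_s+\gamma\ell$ on $[r-\ell,r]$, we get $\kappa(r,b_r)\leq(Ce^{-\alpha\ell}+C_\ell/T)d$. By \eqref{mp}, a bound of the same form holds for $\sup_{[r,T]}|b_t-b_r|$. Finally, \eqref{master} and \eqref{up} with $\phi\in\Lip$ give
\begin{align*}
\cW_1(g_T,\tilde g_T)&\leq C\int_0^Te^{-\alpha(T-s)}|b_T-b_s|ds+\frac{Cd}T\\
&\leq C\kappa(r,b_r)+C\sup_{[r,T]}|b_t-b_r|+\frac{Cd}T\leq\Big(Ce^{-\alpha\ell}+\frac{C_\ell}T\Big)d.
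\end{align*}
We choose $\ell$ and then $T$ so that this is at most $d/2$. The condition of Step 1 then defines $\lambda_0\in(0,1]$.
\end{proof}

\subsection{Strong electrical synapses}

\begin{proof}[Proof of Proposition \ref{contr} for large $\lambda$]
Let $\lambda\geq1$. Then $U_t=\int_0^te^{-\lambda(t-s)}(p_s+\lambda m_s)ds\leq C$ for all $t$, by Lemma \ref{ap}-(i). The process $\Gamma_t=(U_t-Y_t)_+\in[0,U_t]$ vanishes until the first spike, jumps to $U_t$ at each spike, and solves $\Gamma'=-\lambda\Gamma$ in between. After the first spike, $Y_t=U_t-\Gamma_t$. Hence
\begin{equation}\label{lag}
\la g_t,\phi\ra=\E[\phi(U_t-\Gamma_t)]+\la g_0,F^\phi_t\ra-\phi(U_t)\la g_0,F^1_t\ra.
\end{equation}

{\it Step 1.} We check that the solutions concentrate near $1$. By \eqref{lag} and Lemma \ref{surv}-(iv), $p_t\leq C$ for $t\geq1$. Since $\frac d{dt}\E[\Gamma_t]\leq-\lambda\E[\Gamma_t]+U_tp_t$, we get $\E[\Gamma_t]\leq C/\lambda$ for $t\geq2$. For such $t$, \eqref{lag} with $\phi(x)=x$ and with $\phi=h$ gives
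$$
|m_t-U_t|+|m'_t-h(m_t)|\leq C(1/\lambda+e^{-ct}).
$$
As $m_t\geq1/6$, it follows that $\frac d{dt}|m_t-1|\leq-f(1/6)|m_t-1|+C(1/\lambda+e^{-ct})$. So there is $t_1\geq2$, depending only on $f$ and $\lambda$, such that both solutions satisfy
\begin{equation}\label{near}
|U_t-1|+\E[\Gamma_t]\leq C/\lambda\quad\hbox{for }t\geq t_1.
\end{equation}

{\it Step 2.} Set $v_t=\Delta U_t$, $w_t=\cW_1(\cL(\Gamma_t),\cL(\tilde\Gamma_t))$ and $\e_t=e^{-ct}(d+v^*_t)$, with $c$ as in Lemma \ref{surv}-(iv). Fix $t\geq t_1$ and let $\phi$ be one of $x$, $f$, $h$. We couple $\Gamma_t$ and $\tilde\Gamma_t$ optimally and write
$$
\phi(\tilde U_t-\tilde\Gamma_t)-\phi(U_t-\Gamma_t)=(v_t-\Delta\Gamma_t)\int_0^1\phi'\big(U_t-\Gamma_t+\theta(v_t-\Delta\Gamma_t)\big)d\theta.
$$
The argument of $\phi'$ lies in $[0,C]$ and, by \eqref{near}, its mean distance to $1$ is at most $C/\lambda$. Using \eqref{lag}, Lemma \ref{surv}-(iv) and the continuity of $\phi'$, we find
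$$
|\la\Delta g_t,\phi\ra-\phi'(1)v_t|\leq\omega(\lambda)|v_t|+C(w_t+\e_t),
$$
where $\omega$ depends only on $f$ and tends to $0$ at infinity. Recall that $\Delta m'_t=\la\Delta g_t,h\ra$ and note that $h'(1)=-f(1)$. For $\lambda$ large and $t\geq t_1$, we deduce that
\begin{equation}\label{slow}
|v_t|+|\Delta p_t|\leq C(|\Delta m_t|+w_t+\e_t),\qquad
\frac d{dt}|\Delta m_t|\leq-\frac{f(1)}2|\Delta m_t|+C(w_t+\e_t).
\end{equation}

{\it Step 3.} For $\chi\in\Lip$ and $t\geq t_1$, put $\chi_s(z)=\chi(e^{-\lambda(t-s)}z)$. The process $\chi_s(\Gamma_s)$ is constant between spikes and vanishes before the first one. Thus
$$
\E[\chi(\Gamma_t)]=\E[\chi_{t_1}(\Gamma_{t_1})]+\int_{t_1}^t\Big(p_s\chi_s(U_s)-\E[f(U_s-\Gamma_s)\chi_s(\Gamma_s)]\Big)ds.
$$
Taking differences and using \eqref{slow}, we get
$$
w_t\leq\bar w_t:=e^{-\lambda(t-t_1)}w_{t_1}+C\int_{t_1}^te^{-\lambda(t-s)}(|\Delta m_s|+w_s+\e_s)ds.
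$$
Hence $\bar w'\leq-\lambda\bar w+C(|\Delta m|+\bar w+\e)$. The function $\Psi=|\Delta m|+\lambda^{-1/2}\bar w$ therefore satisfies, on $[t_1,\infty)$,
\begin{equation}\label{lyap}
\Psi'\leq\Big(\frac C{\sqrt\lambda}-\frac{f(1)}2\Big)|\Delta m|+(C-\sqrt\lambda)\bar w+C\e\leq-\frac{f(1)}4\Psi+C\e,
\end{equation}
as soon as $\lambda\geq\lambda_1$, with $\lambda_1$ depending only on $f$.

\vip
{\it Step 4.} Enlarging $t_1$ does not change the constants above. We may thus assume that $Ce^{-ct_1}\leq1/2$, for $C$ as in \eqref{slow}. Since $w_{t_1}\leq|v_{t_1}|+\cW_1(g_{t_1},\tilde g_{t_1})$, Lemma \ref{stab} gives $v^*_{t_1}+\Psi_{t_1}\leq C_\lambda d$. By \eqref{slow}, $v^*_t\leq C_\lambda(d+\sup_{[t_1,t]}\Psi)$. Inserting this in \eqref{lyap}, we find
$$
\sup_{[t_1,t]}\Psi\leq C_\lambda d+C_\lambda\int_{t_1}^te^{-cs}\sup_{[t_1,s]}\Psi\,ds.
$$
So $\Psi\leq C_\lambda d$ by the Gronwall lemma, whence $\e_t\leq C_\lambda e^{-ct}d$. Using \eqref{lyap} once more, we get $\Psi_t\leq C_\lambda e^{-ct}d$ with a smaller $c$. Finally, by \eqref{lag}, Lemma \ref{surv}-(iv) and \eqref{slow},
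$$
\cW_1(g_t,\tilde g_t)\leq C(|v_t|+w_t+\e_t)\leq C_\lambda e^{-ct}d\quad\hbox{for }t\geq t_1.
$$
This is at most $d/2$ at some time $T$ depending only on $f$ and $\lambda$.
\end{proof}

\section{Uniform propagation of chaos}\label{s6}

Here constants depend on $f$, $\lambda$ and $g_0$. If $g_0=\delta_0$, all the processes vanish, so we assume that $g_0\ne\delta_0$. Let $I$ be the input of the corresponding solution. We first show that two neurons with input $I$ forget their starting points.

\begin{lem}\label{merge}
Let $Y,Y'$ be neurons with input $I$, driven by the same Poisson measure and issued from $x,y\geq0$ at time $s$. Then $\E|Y_t-Y'_t|\leq Ce^{-c(t-s)}\rho(x,y)$ for all $t\geq s$.
\end{lem}

\begin{proof}
By Lemma \ref{ap}, $I'\geq c$ and $I_t-I_r\leq C(1+t-r)$. So there are $0<a\leq R$ such that a neuron which has not spiked for one unit of time has potential at least $a$, and such that $I_{r+4}-I_r\leq R$ for all $r$.

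For $r\geq s$, consider the event that $\bN$ has exactly two points in $(r,r+4]\times[0,f(R)]$, at times $u_1\in(r+1,r+2]$ and $u_2\in(r+3,r+4]$, both with marks below $f(a)$. Its probability is positive and does not depend on $r$. On this event, each neuron spikes during $(r,u_1]$ and then stays below $R$ until $r+4$. It therefore does not spike during $(u_1,u_2)$, and it spikes at $u_2$. After a common spike, the two neurons coincide. By the strong Markov property, for any stopping time $\tau\geq s$,
\begin{equation}\label{common}
\P(\hbox{no common spike during }(\tau,t]\,|\,\cF_\tau)\leq Ce^{-c(t-\tau)}\quad\hbox{on }\{\tau\leq t\}.
\end{equation}

Assume that $x\leq y$. Since $|Y_t-Y'_t|\leq C(1+y)(1+t-s)$, it suffices to prove that
$$
\E[|Y_t-Y'_t|\land1]\leq Ce^{-c(t-s)}((y-x)\land1).
$$
If $y-x\geq1$, this follows from \eqref{common}. Otherwise, let $\tau$ be the first spike time of $Y'$ and let $q(u)=\P(\tau>u)$. By \eqref{common}, $q(u)\leq Ce^{-c(u-s)}$. Before $\tau$, the neuron $Y$ does not spike, $0\leq Y'-Y\leq y-x$, and $f(Y')-f(Y)\leq L(y-x)(1+f(Y'))$. Hence the probability that $\tau\in du$ and that this spike is not common is at most $L(y-x)(q(u)-q'(u))du$. By \eqref{common},
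$$
\E[|Y_t-Y'_t|\land1]\leq(y-x)\Big(q(t)+C\int_s^t(q(u)-q'(u))e^{-c(t-u)}du\Big).
$$
We conclude by splitting the integral at $(s+t)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
Let $\lambda_0,\lambda_1,T$ be as in Proposition \ref{contr}. Since $\cG$ is invariant, we may replace $T$ by a multiple and assume that $e^{-f(1)T}\leq1/4$. By Lemmas \ref{ap} and \ref{apN}, there is $t_0\geq1$ such that for all $s\geq t_0$,
$$
g_s\in\cG,\qquad m_s\leq2,\qquad\P(V(\mu^N_s)<1/6)\leq C/N.
$$

{\it Step 1.} By Lemma \ref{ap}-(iii), the fixed point $g$ belongs to $\cG$. Thus $\cW_1(g_{t_0+nT},g)\leq C2^{-n}$. Applying Lemma \ref{stab}-(ii) over durations in $[1,T+1]$, we obtain point (ii).

\vip
{\it Step 2.} Let $W_s=\cW_1(\mu^N_s,g_s)$ and $s\geq t_0$. If $\mu^N_s\in\cG$, the Markov property, Remark \ref{det} and Proposition \ref{contr} give
$$
\E[W_{s+T}|\cF_s]\leq C/\sqrt N+W_s/2.
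$$
In all cases, $W_{s+T}\leq\bar X^N_{s+T}+2$, so that $\E[W_{s+T}|\cF_s]\leq3+\bar X^N_s/4$ by Lemma \ref{apN}-(i). If $\bar X^N_s>16$, this is at most $(\bar X^N_s-2)/2\leq W_s/2$. In the remaining case, which has probability at most $C/N$, it is at most $7$.

Hence $\E[W_{s+T}]\leq\E[W_s]/2+C/\sqrt N$. Together with Theorem \ref{finite} on $[0,t_0+T]$, this proves the second inequality of (i). In particular,
\begin{equation}\label{Wu}
\sup_{s\geq1}\E[W_s]\leq C/\sqrt N.
\end{equation}

{\it Step 3.} For an integer $k\geq0$, let $(Y^{(k)}_t)_{t\geq k}$ be the neuron with input $I$ driven by $\bN^1$ and issued from $X^{N,1}_k$ at time $k$. We claim that
\begin{equation}\label{block}
\E\Big[\sup_{[k,k+1]}\rho(X^{N,1}_t,Y^{(k)}_t)\Big]\leq C/\sqrt N.
\end{equation}
For $k=0$, this is \eqref{first}. For $k\geq1$, let $\eta_k\leq1$ be the variable $\eta$ of Section \ref{s4} for the system restarted at time $k$, with horizon $1$ and input $I_{k+\cdot}-I_k$. It is a symmetric function of $X^N_k$, and
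$$
\eta_k\leq C(N^{-1/2}+W_k).
$$
Indeed, this is obvious if $W_k\geq1$. Otherwise $\bar X^N_k\leq m_k+1\leq C$. By Lemma \ref{stab}-(ii), the input of the solution issued from $\mu^N_k$ is then within $CW_k$ of $I_{k+\cdot}-I_k$ on $[0,1]$, and Remark \ref{det} applies.

By Lemma \ref{one}, exchangeability and the bound $\bar X^N_k\leq m_k+W_k$, the left side of \eqref{block} is at most $C\E[(1+2\bar X^N_k)\eta_k]\leq C\E[\eta_k+W_k]$. So \eqref{block} follows from \eqref{Wu}.

\vip
{\it Step 4.} Let $n=\lfloor t\rfloor$. Since $Y^{(0)}=Y^{N,1}$, Lemma \ref{merge} and \eqref{block} give
\begin{align*}
\E|X^{N,1}_t-Y^{N,1}_t|&\leq\E|X^{N,1}_t-Y^{(n)}_t|+\sum_{k=1}^n\E|Y^{(k)}_t-Y^{(k-1)}_t|\\
&\leq\frac C{\sqrt N}+C\sum_{k=1}^ne^{-c(t-k)}\E\big[\rho(X^{N,1}_k,Y^{(k-1)}_k)\big]\leq\frac C{\sqrt N}.
\end{align*}
This is the first inequality of (i).
\end{proof}

\section{Persistent oscillations}\label{s7}

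In this section, $f(x)=x^\xi$ with $\xi$ large, and $\lambda\in\cK$. Constants depend only on $\cK$. We write $o(1)$ for quantities tending to $0$ as $\xi\to\infty$, uniformly in $\lambda\in\cK$ and in $g_0$.

We follow one cycle of the dynamics. The population first gathers and slowly approaches $1$. Almost all of it then spikes in a very short time, after which the mean is at most about $1/2$. Finally, the electrical synapses bring every neuron back below $3/4$.

\begin{proof}[Proof of Theorem \ref{osc}-(i)]
Let $R_t=x_t(3/4)$ and $\delta_t=R_t-m_t$. Then $Y_t\leq R_t$ a.s., so that $\delta_t\geq0$ and $p_t\leq f(R_t)$. Between spikes, $R_t-Y_t$ decays exponentially at rate $\lambda$. Moreover,
\begin{equation}\label{Rd}
R'_t=p_t-\lambda\delta_t,\qquad\delta'_t=-\lambda\delta_t+\E[Y_tf(Y_t)].
\end{equation}
Define $r_0<r_1<1<r_2\leq2$ by
$$
f(r_0)=\xi^{-1},\qquad f(r_1)=\xi^{-1/2},\qquad r_2=1+2\xi^{-1/2},
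$$
and note that $1-r_0\leq\xi^{-1}\log\xi$. Let $t_j$ be the first time at which $R_t=r_j$.

\vip
{\it Step 1: the slow phase.} Before $t_1$, the mean is non-decreasing and, by the Jensen inequality, $m'_t\geq(1-r_1)p_t\geq(1-r_1)f(m_0)>0$. Since $m_t\leq1$ there, $t_1$ is finite. As $R'\leq(4/5)^\xi$ while $R\leq4/5$, we have $t_0\geq(5/4)^\xi/20\geq\xi$.

On $[0,t_0]$, we have $\delta'\leq-\lambda\delta+1/\xi$. Hence $\delta_{t_0}\leq e^{-\lambda\xi}+1/(\lambda\xi)$. Since $m_{t_1}\geq m_{t_0}$,
\begin{equation}\label{tight}
\delta_{t_1}\leq1-m_{t_0}=1-r_0+\delta_{t_0}\leq C\xi^{-1}\log\xi.
\end{equation}

{\it Step 2: the onset of the burst.} Let $t_1\leq t\leq t_2\land(t_1+\xi^{-1/4})$, and set $\alpha_t=A_t-A_{t_1}$. Since $Y_t\leq2$, \eqref{Rd} gives $\delta_t\leq\delta_{t_1}+2\alpha_t$. With \eqref{tight}, it follows that
\begin{equation}\label{push}
R_t\geq r_1+\alpha_t-\lambda\xi^{-1/4}(\delta_{t_1}+2\alpha_t)\geq r_1+\alpha_t/2-1/\xi.
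\end{equation}
In particular, $\alpha_t\leq2(r_2-r_1+1/\xi)=o(1)$.

If there is no spike during $[t_1-\lambda^{-1}\log\xi,t]$, then $R_t-Y_t\leq1/\xi$. The mean number of spikes in this interval is at most $\lambda^{-1}\xi^{-1/2}\log\xi+\alpha_t=o(1)$. Thus
\begin{equation}\label{cluster}
\P(Y_t\geq R_t-1/\xi)\geq1-o(1).
\end{equation}
By \eqref{push} and \eqref{cluster},
$$
\alpha'_t=p_t\geq\tfrac12(r_1-2/\xi+\alpha_t/2)^\xi\geq c\,\xi^{-1/2}(1+\alpha_t/2)^\xi.
$$
Since $\int_0^\infty(1+a/2)^{-\xi}da=2/(\xi-1)$, this forces $t-t_1\leq C\xi^{-1/2}<\xi^{-1/4}$. Therefore $t_2<t_1+\xi^{-1/4}$, and \eqref{cluster} gives
\begin{equation}\label{high}
\P(Y_{t_2}\geq1+\xi^{-1/2})\geq1-o(1).
\end{equation}

{\it Step 3: the burst.} We take $t_2$ as the new origin of time and use the notation of Section \ref{s3} for the shifted solution. Thus $U_0=0$, $U'_t=p_t+\lambda(m_t-U_t)$ and $R_t=U_t+e^{-\lambda t}r_2$. Also $m_t\leq2$ by Lemma \ref{ap}-(i).

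Let $q_t$ be the probability that no spike occurs during $[0,t]$. Then $p_t=-q'_t+\hat p_t$, where $\hat p_t$ is the contribution to $\E[f(Y_t)]$ of the event that a spike has occurred. By \eqref{rep} and since $dA\leq dB$, the law of $Y_t$ restricted to this event is bounded by $e^{\lambda t}\ind_{[0,U_t]}(x)dx$. The large term $-q'$ cancels in the derivative of $\Phi=U+q$:
\begin{equation}\label{Phi}
\Phi_0=1,\qquad\Phi'_t=\hat p_t+\lambda(m_t+q_t-\Phi_t),\qquad\hat p_t\leq e^{\lambda t}\Phi_t^{\xi+1}/\xi.
\end{equation}

Define $T$ by $e^{-\lambda T}=1/20$, and let $t_*$ be the first time at which $\Phi=1+1/\xi$. On $[0,t_*\land T]$, we have $\hat p\leq C/\xi$ and $\Phi'\leq C$. Hence $\tau:=\xi^{-2}<t_*\land T$.

A neuron starting above $1+\xi^{-1/2}$ stays above $1+\xi^{-1/2}/2$ until time $\tau$, unless it spikes. By \eqref{high},
$$
q_\tau\leq o(1)+\exp\big(-\xi^{-2}(1+\xi^{-1/2}/2)^\xi\big)=o(1).
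$$
Using the density bound again, we get $m_\tau\leq e^{\lambda\tau}U_\tau^2/2+q_\tau R_\tau\leq1/2+o(1)$.

\vip
{\it Step 4: the return to rest.} We always have $m'\leq\max h\leq1/\xi$, and $q$ is non-increasing. So $m_t+q_t\leq1/2+o(1)$ on $[\tau,T]$. By \eqref{Phi},
$$
\Phi'_t\leq\lambda(3/5-\Phi_t)\quad\hbox{on }[\tau,t_*\land T].
$$
It follows that $t_*>T$ and that $\Phi_T\leq3/5+e^{-\lambda(T-\tau)}(2/5+1/\xi)\leq3/5+e^{-\lambda T}$. Consequently,
$$
R_T\leq\Phi_T+2e^{-\lambda T}\leq3/5+3/20=3/4.
$$

In the original time, the law $g_{t_2+T}$ is thus carried by $[0,3/4]$. It differs from $\delta_0$ by Lemma \ref{ap}-(iii), so the whole argument can be repeated with the same $\xi_0$. Each cycle lasts at least $\xi$ and, by \eqref{high}, contains a time at which $g_t([1,\infty))\geq4/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}-(ii)]
We use the ergodic theorem of Duarte and Ost \cite{do} for systems without leak. For \eqref{ps}, it reads as follows. Let $N\geq2$ and $\lambda>0$, and let $f$ be continuous, non-decreasing and vanishing exactly at $0$. Then, from any initial configuration in $\R_+^N\setminus\{0\}$, the law of $X^N_t$ converges in total variation to an invariant probability measure as $t\to\infty$.

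The configuration $0$ is absorbing. So, with $\chi(x)=(x-3/4)_+\land\frac14$, the expectation $\E[\chi(X^{N,1}_t)]$ has a limit as $t\to\infty$. By (i), $\liminf_t\la g_t,\chi\ra=0$ and $\limsup_t\la g_t,\chi\ra\geq1/5$. Hence
$$
\limsup_{t\to\infty}\big|\E[\chi(X^{N,1}_t)]-\la g_t,\chi\ra\big|\geq1/10.
$$
Since $\chi$ is $1$-Lipschitz and the system is exchangeable, this absolute value is bounded both by $\E|X^{N,1}_t-Y^{N,1}_t|$ and by $\E[\cW_1(\mu^N_t,g_t)]$.
\end{proof}

\end{document}
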